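\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Graph Entropy beyond Shannon's inequalities:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riis proved that there is a directed graph whose entropy cannot be found from Shannon's information inequalities, because the Zhang--Yeung inequality gives a strictly better upper bound. We give a one-page proof, using an explicit graph on nine vertices. Its Shannon bound is $5$, attained by the function $\min(|X|,5)$ altered on five sets. Its Zhang--Yeung bound is at most $54/11$, by a single instance of the inequality in which the bound on every term is read off the graph. The proof needs no communication network, no reduction and no computer.
\end{abstract}

\noindent
{\bf Category} E.4 {\it Information Theory, Directed Graphs, Network Coding}

\section{Introduction}
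\subsection{Main results}
Suppose that each vertex of a directed graph $G$ stores one letter, and that this letter must be recoverable from the letters at the predecessors of the vertex. The entropy $E(G)$, defined by Riis \cite{Riis}, measures how much information the whole graph can then hold. Shannon's inequalities give an upper bound $E_S(G)$, and the Zhang--Yeung inequality gives an upper bound $E_{ZY}(G)\le E_S(G)$. The work in \cite{Riis} culminates in its Theorem 11: some graph has $E_{ZY}(G)<E_S(G)$, and hence $E(G)<E_S(G)$. We prove that theorem with an explicit graph and an explicit gap.

\begin{description}
\item[Theorem 1]:
{\it There is a loopless directed graph $G$ on nine vertices with}
\[
E(G)\;\le\; E_{ZY}(G)\;\le\;\frac{54}{11}\;<\;5\;=\;E_S(G).
\]
\end{description}

The graph is given in Section 3 and the proof in Section 4. Only the basic properties of Shannon entropy are assumed, and even the Zhang--Yeung inequality is proved. The other two results announced in \cite{Riis} identify the entropy with the guessing number and use it to decide solvability of networks. Our proof uses neither, but Section 5 records short proofs of both.

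\subsection{Historical background}
The first unconditional non-Shannon inequality is due to Zhang and Yeung \cite{ZY}. Dougherty, Freiling and Zeger \cite{DFZ} built a network from the V\'amos matroid on which it improves the Shannon bound, and converted this network to multiple unicast form. The proof in \cite{Riis} quotes their capacity bounds, passes to a line graph, merges sources with targets, and translates capacity into graph entropy. The size of the gap is not determined there. A footnote reports smaller examples found with Sun Yun, partly by computer. These are not printed in \cite{Riis}, and we have not been able to compare with them.

Baber, Christofides, Dang, Riis and Vaughan \cite{BCDRV} later found an example on ten vertices by computer search and linear programming (see also \cite{Gur}). It has the additional merit of being undirected.

The closest arguments by hand come from index coding, a problem complementary to graph entropy \cite{AK}. Blasiak, Kleinberg and Lubetzky \cite{BKL} apply the Zhang--Yeung inequality directly to the V\'amos matroid, and Abo Khamis, Ngo and Suciu \cite{ANS} make a similar calculation for database queries. In both settings a variable may be subject to several recovery rules. A graph allows only one rule per vertex, and meeting this restriction is the real difficulty. Sun and Jafar \cite{SJ} meet it with eleven messages, five of which are there to impose the five V\'amos dependencies. They first derive intermediate bounds by submodularity along alignment chains, and then apply the Zhang--Yeung inequality. Separately, they verify the polymatroid axioms for a function built for their instance. Liu and Sadeghi \cite{LS} give a smaller instance, again with a series of intermediate inequalities.

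Our proof has no such intermediate stage. We choose the graph so that each of the eleven sets in the Zhang--Yeung inequality is a closed in-neighbourhood, or else is a subset or superset of one of three feedback vertex sets. On the Shannon side, the axioms come down to the fact that no two of five listed sets share four elements.

\section{The Entropy of a graph and its two upper bounds}
We use the definitions of \cite{Riis}. Let $G$ be a directed graph with vertex set $V$, and let $N(v)$ be the set of predecessors of $v$. Unions are written by juxtaposition, so $XY=X\cup Y$ and $Xv=X\cup\{v\}$. A real function $f$ on the subsets of $V$ {\it satisfies the constraints of $G$} if
\begin{equation}\label{con}
f(\emptyset)=0,\qquad f(v)\le 1,\qquad f(vN(v))=f(N(v))\qquad\mbox{for all } v\in V.
\end{equation}
It is a {\it Shannon function} if, for all $X,Y,Z\subseteq V$,
\begin{equation}\label{sh}
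f(XYZ)+f(Z)\le f(XZ)+f(YZ).
\end{equation}
This says that $f$ is monotone and submodular. Equivalently, for each $v$ the increment $f(Xv)-f(X)$ is non-negative and does not increase as $X\subseteq V\setminus\{v\}$ grows. We call $f$ a {\it ZY-function} if, for all $P,Q,R,S\subseteq V$,
\begin{equation}\label{zy}
\begin{split}
&f(P)+2f(R)+2f(S)+f(PQ)+4f(PRS)+f(QRS)\\
&\qquad\le\; 3f(PR)+3f(PS)+3f(RS)+f(QR)+f(QS).
\end{split}
\end{equation}
The choice $P=XZ$, $Q=YZ$, $R=S=Z$ turns (\ref{zy}) into (\ref{sh}), so every ZY-function is a Shannon function.

\begin{description}
\item[Definition]:
{\it $E_S(G)$ and $E_{ZY}(G)$ are the largest values of $f(V)$ over the Shannon functions and the ZY-functions, respectively, that satisfy (\ref{con}).

$E(G,s)$ is the largest value of $f(V)$ over the functions that satisfy (\ref{con}) and have the form $f(X)=H(x_v:v\in X)$. Here the $x_v$ are jointly distributed random letters from an alphabet of size $s$, and $H$ is entropy to base $s$. Finally, $E(G)=\sup_{s\ge2}E(G,s)$.}
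\end{description}

\section{A graph on nine vertices}
The vertices of $G$ are a vertex $e$ and four pairs
\[
A=\{a,a'\},\qquad B=\{b,b'\},\qquad C=\{c,c'\},\qquad D=\{d,d'\}.
\]
Their predecessors are as follows.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
N(a)=BCDe & N(a')=aCe & N(e)=CD\\
N(b)=ACDe & N(b')=bDe & \\
N(c)=ABe  & N(c')=cBe & \\
N(d)=ABe  & N(d')=dAe &
\end{array}
\]
Each of $a',b',c',d',e$ has four predecessors. We call the corresponding sets $vN(v)$ {\it special}. They are
\begin{equation}\label{special}
ACe,\qquad BDe,\qquad BCe,\qquad ADe,\qquad CDe.
\end{equation}
Two distinct special sets have at most three elements in common.

Following \cite{Riis}, call a set of vertices a {\it split} if deleting it leaves an acyclic graph. This means that the remaining vertices can be added to it one at a time, each after all of its predecessors. The table shows three splits of size five:
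\begin{equation}\label{splits}
\begin{array}{l@{\qquad}l}
ABe, & \mbox{followed by } c,\ d,\ c',\ d';\\
Cade, & \mbox{followed by } a',\ d',\ b,\ b';\\
Dbce, & \mbox{followed by } b',\ c',\ a,\ a'.
\end{array}
\end{equation}

\section{Proof of Theorem 1}
\subsection{The upper bounds}
Let $f$ be a Shannon function satisfying (\ref{con}), and put $t=f(V)$. By submodularity, adding a vertex $v$ to a set raises $f$ by at most $1$, and leaves $f$ unchanged if the set contains $N(v)$. Hence $f\le4$ on each special set, and $f=t$ on each set containing a split. In particular $t=f(ABe)\le5$, so $E_S(G)\le 5$.

The sets $ABe$, $ACDe$, $BCDe$ contain the three splits (\ref{splits}), respectively, so $f=t$ on each. The sets $Ae$, $Ce$, $De$ are obtained from these splits by deleting two vertices, so $f\ge t-2$ on each. If $f$ is a ZY-function, then (\ref{zy}) with $(P,Q,R,S)=(Ae,Be,Ce,De)$ gives
\begin{align*}
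5(t-2)+6t
&\le f(Ae)+2f(Ce)+2f(De)\\
&\qquad+f(ABe)+4f(ACDe)+f(BCDe)\\
&\le 3f(ACe)+3f(ADe)+3f(CDe)+f(BCe)+f(BDe)\\
&\le 44.
\end{align*}
Thus $E_{ZY}(G)\le 54/11$.

\subsection{A Shannon function of value 5}
Put $r(X)=4$ if $X$ is special, and $r(X)=\min(|X|,5)$ otherwise. If $v$ is one of $a',b',c',d',e$, then $r(N(v))=4=r(vN(v))$. If $v$ is one of $a,b,c,d$, then $N(v)$ has at least five elements and is not special, so $r(N(v))=5=r(vN(v))$. Hence $r$ satisfies (\ref{con}).

For $v\notin X$, the increment $r(Xv)-r(X)$ is $0$ or $1$. It is $1$ when $|X|\le3$ and $0$ when $|X|\ge6$. Suppose it were $0$ at $X$ and $1$ at some $Y\supset X$ with $v\notin Y$. Then $|X|=4$ and $|Y|=5$, and both $Xv$ and $Y$ would be special. These are distinct sets sharing the four elements of $X$, which is impossible. So $r$ is a Shannon function, and $E_S(G)=r(V)=5$.

\subsection{The Zhang--Yeung inequality}
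The separation $E_{ZY}(G)<E_S(G)$ is now proved. The remaining inequality $E(G)\le E_{ZY}(G)$ holds for all graphs, by the theorem of \cite{ZY} that entropies of random variables satisfy (\ref{zy}). For completeness we recall the argument of Zhang and Yeung. In terms of mutual information, (\ref{zy}) reads
\begin{equation}\label{zyi}
2I(R;S)\le I(P;Q)+I(P;RS)+3I(R;S|P)+I(R;S|Q).
\end{equation}
Draw $T$ from the conditional distribution of $P$ given $RS$, conditionally independently of $PQ$. For $X\in\{P,Q\}$ we have
\begin{align*}
&I(R;S)-I(R;S|X)-I(R;S|T)+I(R;S|XT)\\
&\qquad=I(X;T)-I(X;T|R)-I(X;T|S)+I(X;T|RS),
\end{align*}
since both sides expand to the same alternating sum of joint entropies. The last term vanishes, so $I(R;S)\le I(X;T)+I(R;S|X)+I(R;S|T)$. Add these inequalities for $X=P$ and $X=Q$, and use
\[
I(P;T)+I(Q;T)\le I(P;Q)+I(PQ;T)\le I(P;Q)+I(RS;T).
\]
Here the first step is $I(P;Q|T)\ge0$ and the second is data processing. As $(T,R,S)$ is distributed like $(P,R,S)$, we obtain (\ref{zyi}). \hfill $\clubsuit$

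\section{Links to Guessing games and Network Coding}
The two propositions of this section are Theorem 1 and Corollary 9 of \cite{Riis}. We condense the known arguments and claim no new idea for them. Here $G$ is any directed graph on $n$ vertices, and the alphabet is $\mathbb{Z}_s$.

A {\it strategy} assigns to each vertex a function $g_v:\mathbb{Z}_s^{N(v)}\to\mathbb{Z}_s$. A word $x\in\mathbb{Z}_s^V$ is {\it winning} if $x_v=g_v(x_{N(v)})$ for all $v$. The {\it guessing number} $g(G,s)$ is $\log_s$ of the largest number of winning words of a strategy.

\begin{description}
\item[Proposition 2]: {\it $E(G,s)=g(G,s)$ for all $s\ge2$. Hence the suprema over $s$ also agree.}
\end{description}

\noindent
{\bf Proof:} A distribution satisfies (\ref{con}) exactly when each $x_v$ is a function of $x_{N(v)}$ on its support, that is, when it is supported on the winning words of some strategy. The largest entropy of a distribution on $m$ words is $\log_s m$. \hfill $\clubsuit$

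\medskip

An {\it index code} is a function $w$ of $x\in\mathbb{Z}_s^V$ such that each $x_v$ is determined by $w$ and $x_{N(v)}$. The {\it public entropy} is the largest value of $n-H(w)$ over index codes, with $x$ uniform.

Take an acyclic network with $k$ input-output pairs, in which each non-input node computes one letter from the letters of its predecessors. It is {\it solvable} if the functions can be chosen so that each output always equals its input. Merging every input with its output gives a graph $G$, in which the merged vertices form a split $K$ of size $k$.

\begin{description}
\item[Proposition 3]: {\it The following are equivalent: (i) the network is solvable over $\mathbb{Z}_s$; (ii) $E(G,s)=k$; (iii) $G$ has public entropy $k$ over $\mathbb{Z}_s$.}
\end{description}

\noindent
{\bf Proof:} A choice of functions for the network is a strategy for $G$. Running the network extends each input $x_K$ to the unique word $F(x_K)$ that satisfies the equations at all $v\notin K$. This word is winning exactly when the outputs equal the inputs. So there are at most $s^k$ winning words, with equality exactly for a solution. By Proposition 2, $E(G,s)\le k$, and (i) is equivalent to (ii).

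The words on which an index code takes a given value are all winning for one strategy. Hence $n-H(w)=H(x|w)\le E(G,s)\le k$, and (iii) implies (ii).

Finally, given a solution, let $w=x-F(x_K)$, as in \cite{ERL}. The word $x-w$ is winning, so $x_v=w_v+g_v((x-w)_{N(v)})$ and $w$ is an index code. It vanishes on $K$, so $H(w)\le n-k$. Thus (i) implies (iii). \hfill $\clubsuit$

\section{Final remarks and acknowledgments}
On the eight paired vertices, $X\mapsto r(Xe)-1$ is the rank function of the V\'amos matroid, and the check in Section 4.2 is the usual one for sparse paving matroids. The use of this matroid goes back to \cite{DFZ}. Counts like the one in Section 4.1, with the same factor $11$, occur in \cite{BKL,SJ,ANS}, and extra vertices that impose a dependency occur in \cite{SJ}.

What we add is the way the work is shared among the vertices. The primed vertices carry four of the five V\'amos dependencies, around the cycle $A,C,B,D$. The vertex $e$ carries the fifth. This leaves the unprimed vertices free to produce the three splits, which take the place of all intermediate inequalities. We do not claim that nine is the least possible number of vertices, or that $54/11$ is the exact value of $E_{ZY}(G)$.

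\end{document}
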